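\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}

\newcommand{\HD}{\mathcal{HD}}
\newcommand{\AHD}{\mathcal{AHD}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Aff}{\operatorname{Aff}}

\begin{document}

\title{A short proof that ATAI algebras are $\AHD$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Cui, Jiang and Li showed that an inductive limit of finite direct sums of
unital separable nuclear simple TAI algebras with UCT is an $\AHD$ algebra with
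the ideal property. They deduced the classification of all such limits from a
theorem of Gong, Jiang and Li. We give a short proof of this result, with no
restriction on $K$-theory. The main step is that every homomorphism from an
$\HD$ algebra into one of the simple summands approximately lifts to a finite
stage of any given $\HD$ inductive system for that summand. This step uses no
decomposition theorem, uniqueness theorem or $KK$-theory.

\section{Introduction}

Lin \cite{Lin} proved that the unital separable nuclear simple TAI algebras with
UCT are the simple AH algebras classified in \cite{EGL}. Inductive limits of
finite direct sums of these algebras are called ATAI algebras. Fang \cite{Fa}
classified those whose summands have tracial rank zero, and Jiang \cite{Jiang}
those whose summands have torsion $K_1$. The general case is due to Cui, Jiang
and Li \cite{CJL}. Their main theorem places every ATAI algebra among the $\AHD$
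algebras with the ideal property, which are classified in \cite{GJL1}.

Each simple summand is an $\AHD$ algebra by \cite{Li}. The problem is therefore
to approximate a homomorphism from a building block into a simple $\AHD$ algebra
by homomorphisms into the finite stages. For blocks of dimension at most one this
is semiprojectivity, so the difficulty lies in the two-dimensional spaces
$T_{II,k}$. In \cite[\S3]{CJL} it is met by rebuilding the inductive systems of
both the source and the target. That argument uses Gong's decomposition theorem,
an extension of his stable uniqueness theorem for almost multiplicative maps
\cite{G}, the realization of $KK$-classes from \cite{DG}, and the isomorphism
theorem of \cite{EGL}.

In this paper we leave the systems as they are and follow a single element of
$K_0$. A homomorphism $\phi\colon C(T_{II,k})\to B$ sends the torsion generator
of $K^0(T_{II,k})$ to a class $b(\phi)\in K_0(B)$. If $b(\phi)=0$, stable rank
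one lets us push $\phi$ onto a graph, and then it lifts (Lemma~\ref{graph}). In
general, an explicit homomorphism $\psi$, defined at a finite stage and supported
in a small corner, has the same class (Lemma~\ref{small}). After a small
perturbation, $\phi$ contains a copy of $\psi$ as a direct summand
(Lemma~\ref{summand} and Proposition~\ref{lift}). The other summand has class
zero, so both summands lift.

We use the theorems of Lin and Li (Proposition~\ref{TAI}) as the starting point
and the theorem of \cite{GJL1} (Proposition~\ref{GJL}) as the last step, just as
\cite{CJL} does. We do not reprove them. What we replace is the whole argument of
\cite{CJL} that lies between them, and no result proved in \cite{CJL} is used.

Several of the ideas have earlier sources. Removing two-dimensional cells when an
index vanishes is the method of Friis and R{\o}rdam \cite{FR} and of Eilers,
Loring and Pedersen \cite{ELP}; see also \cite{GL}. Lemma~\ref{summand} is a form
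of a lemma of Dadarlat \cite[\S1]{D}, for which we give a direct proof. Point
evaluations are split off by property (SP) as in \cite[3.7]{Lin}. Their use to
absorb a small summand is familiar from \cite{D}, \cite{G} and \cite{CJL}.

\section{Preliminaries and definitions}

\begin{para}
Homomorphisms are $*$-homomorphisms and need not be unital. We write
$F\subset_\varepsilon G$ if each element of $F$ is at distance less than
$\varepsilon$ from $G$. An algebra has \emph{property} (SP) if each nonzero
hereditary subalgebra contains a nonzero projection. It has the \emph{ideal
property} if each closed two-sided ideal is generated by its projections.

For a continuous function $f$ on a finite simplicial complex, $\osc(f)$ is the
largest value of $|f(x)-f(y)|$ with $x,y$ in a common closed simplex. Subdivision
makes $\osc(f)$ arbitrarily small.
\end{para}

\begin{para}
For $T_{II,k}$ we take the Moore space, denoted $W_k$ in \cite{DG} and
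\cite[2.16]{CJL}. It is the closed unit disc with boundary points $\zeta,\zeta'$
identified when $\zeta^k=\zeta'^k$, and it can be triangulated. Put
\[
I_k=\{f\in C([0,1],M_k): f(0),f(1)\in\C1\}.
\]
A \emph{block} is an algebra $M_l(I_k)$ or $PM_n(C(X))P$, where $P$ is a
projection and $X$ is a point, $[0,1]$, $S^1$ or some $T_{II,k}$. The class $\HD$
consists of the finite direct sums of blocks. An $\AHD$ \emph{algebra} is the
limit of a sequence of algebras in $\HD$.

Over a connected complex of dimension at most two, every nonzero complex vector
bundle has a line subbundle. Hence every block has a full corner isomorphic to
$I_k$ or to $C(X)$. Only the blocks over the spaces $T_{II,k}$ have torsion in
$K_0$.
\end{para}

\begin{para}\label{bott}
Let $X=T_{II,k}$. The first Chern class identifies the group of classes of rank
zero in $K^0(X)$ with $H^2(X)=\Z/k$. Let $\beta_k$ be the generator that
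corresponds to the cochain with value $1$ on the $2$-cell. For a homomorphism
$\phi\colon C(X)\to B$, put
\[
b(\phi)=\phi_*(\beta_k)\in K_0(B).
\]
Then $k\,b(\phi)=0$, and $b$ is additive on orthogonal sums. It is also locally
constant in the point-norm topology, because close projections are equivalent.

If $\phi$ is not injective, then $b(\phi)=0$. Indeed, $\phi$ then factors through
restriction to the complement of a small open disc in the $2$-cell. This
complement deformation retracts onto a circle, so $\beta_k$ vanishes on it.
\end{para}

\begin{definition}
An \emph{ATAI algebra} is the limit of a sequence of finite direct sums of unital
separable nuclear simple TAI algebras with UCT. Neither the limit nor the
connecting maps need be unital.
\end{definition}

The definition of TAI is \cite[2.2]{Lin}. We need only the following
consequences.

\begin{proposition}[{\cite[3.2, 4.5 and \S10]{Lin}, \cite{Li}}]\label{TAI}
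A unital separable nuclear simple TAI algebra with UCT has property {\rm(SP)} and
stable rank one, and it is an $\AHD$ algebra.
\end{proposition}

\begin{definition}
Fix an inductive system with limit $B=\lim(B_n,\lambda_{n,m})$. A homomorphism
$\phi\colon C\to B$ is \emph{liftable} if, for every finite $F\subset C$ and
every $\varepsilon>0$, there are $n$ and a homomorphism $\psi\colon C\to B_n$
with
\[
\|\lambda_{n,\infty}\psi(f)-\phi(f)\|<\varepsilon\qquad(f\in F).
\]
For maps into $M_r(B)$ we use the system $(M_r(B_n))$.
\end{definition}

Liftability clearly passes to point-norm limits, to compositions
$\phi\circ\theta$ with a homomorphism $\theta$, to amplifications
$\mathrm{id}_{M_r}\otimes\phi$, and to diagonal sums $\diag(\phi_1,\phi_2)$.

\begin{proposition}[{\cite{Lo}, \cite[6.2.2]{ELP}, \cite[3.1]{Bl}}]\label{semi}
The algebras $I_k$ and $C(\Gamma)$, for $\Gamma$ a finite graph, are
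semiprojective. Consequently every homomorphism from one of them into an
inductive limit is liftable.
\end{proposition}

\begin{para}\label{inv}
We recall the invariant of \cite{GJL1,GJL2}, which is needed only for
Theorem~\ref{class}. Let $R$ be unital, let $\Aff TR$ be the space of real
continuous affine functions on its tracial states, and let
$\rho\colon K_0(R)\to\Aff TR$ be the natural map. Let $\widetilde{\rho K_0}(R)$
be the closed real span of the range of $\rho$. Let $\widetilde{DU}(R)$ be the
closed subgroup of $U(R)$ generated by the commutators and the unitaries
$e^{2\pi itp}$, with $t$ real and $p$ a projection. Let $\widetilde{SU}(R)$ be
the closure of the set of unitaries having a positive power in
$\widetilde{DU}(R)$. The group $U(R)/\widetilde{SU}(R)$ carries the quotient
metric, and there are natural maps
\[
\Aff TR/\widetilde{\rho K_0}(R)\xrightarrow{\ \exp\ }U(R)/\widetilde{SU}(R)
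\xrightarrow{\ \pi\ }K_1(R)/\operatorname{tor}K_1(R),
\]
the first being induced by $h\mapsto e^{2\pi ih}$.

An \emph{isomorphism} $(\alpha,\xi,\gamma)\colon\Inv(A)\to\Inv(B)$ consists of
the following data. The map $\alpha$ is an isomorphism of scaled ordered total
$K$-theory \cite{DG},
\[
\alpha\colon(\underline K(A),\underline K(A)^+,\Sigma A)\to
(\underline K(B),\underline K(B)^+,\Sigma B),
\]
compatible with the Bockstein operations. For all projections $p\in A$ and
$\bar p\in B$ with $\alpha[p]=[\bar p]$, there are a unital positive linear
isomorphism and an isometric group isomorphism
\[
\xi^{p,\bar p}\colon\Aff T(pAp)\to\Aff T(\bar pB\bar p),\qquad
\gamma^{p,\bar p}\colon U(pAp)/\widetilde{SU}(pAp)\to
U(\bar pB\bar p)/\widetilde{SU}(\bar pB\bar p).
\]
The families $\xi$ and $\gamma$ must commute with the maps induced by inclusions
of corners $p\le q$, $\bar p\le\bar q$. On each corner they must satisfy
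$\xi\circ\rho=\rho\circ\alpha$, $\gamma\circ\exp=\exp\circ\,\xi$ and
$\pi\circ\gamma=\alpha\circ\pi$.

An isomorphism $\Phi\colon A\to B$ \emph{induces} $(\alpha,\xi,\gamma)$ if
$\underline K(\Phi)=\alpha$ and, for every projection $p\in A$, the restriction
of $\Phi$ to $pAp$ induces $\xi^{p,\Phi(p)}$ and $\gamma^{p,\Phi(p)}$.
\end{para}

\begin{proposition}[{\cite[\S7]{GJL1}}]\label{GJL}
Let $A$ and $B$ be $\AHD$ algebras with the ideal property, unital or not. Every
isomorphism $\Inv(A)\to\Inv(B)$ is induced by an isomorphism $A\to B$.
\end{proposition}

\section{Local approximation lemma}

Throughout this section, $B=\lim(B_n,\lambda_{n,m})$ is a unital simple algebra
with stable rank one and property (SP), and $B_n\in\HD$ for all $n$. The
connecting maps are arbitrary.

\begin{lemma}\label{perm}
Let $C$ be a unital $C^*$-algebra.
\begin{enumerate}
\item If $\phi\colon C\to M_r(B)$ is liftable and $v$ is a row over $B$ with
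$v^*v=\phi(1)$, then $v\phi(\cdot)v^*\colon C\to B$ is liftable.
\item The sum of two liftable homomorphisms $\phi_1,\phi_2\colon C\to B$ with
orthogonal ranges is liftable.
\item A homomorphism $\phi\colon C\to B$ is liftable if its restriction to some
full corner $qCq$ is liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\psi\colon C\to M_r(B_n)$ approximating $\phi$ on a given finite set
containing $1$, and put $p=\psi(1)$. After increasing $n$, there is a row $y=yp$
over $B_n$ whose image is close to $v$. After increasing $n$ again,
$\|y^*y-p\|$ is small. Put $w=y(y^*y)^{-1/2}$, with the inverse taken in
$pM_r(B_n)p$. Then $w$ is close to $y$ and $w^*w=p$. So $w\psi(\cdot)w^*$ is a
homomorphism into $B_n$ that approximates $v\phi(\cdot)v^*$.

(2) Apply (1) to $\diag(\phi_1,\phi_2)$ and $v=(\phi_1(1),\phi_2(1))$.

(3) Choose $a_1,\dots,a_r\in Cq$ with $\sum a_ia_i^*=1$. Then
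$c\mapsto(a_i^*ca_j)_{i,j}$ is a homomorphism $C\to M_r(qCq)$, so
$c\mapsto(\phi(a_i^*ca_j))_{i,j}$ is liftable. Apply (1) to this map and
$v=(\phi(a_1),\dots,\phi(a_r))$.
\end{proof}

\begin{lemma}\label{graph}
Let $X=T_{II,k}$. Every homomorphism $\phi\colon C(X)\to B$ with $b(\phi)=0$ is
liftable.
\end{lemma}

\begin{proof}
Triangulate $X$, and let $\Gamma$ be the $1$-skeleton. We construct a
homomorphism $\phi'\colon C(X)\to B$ that factors through $C(\Gamma)$ and
satisfies $\|\phi'(f)-\phi(f)\|\le2\osc(f)$ for all $f$. Since the triangulation
may be arbitrarily fine, Proposition~\ref{semi} then finishes the proof.

Represent $B$ faithfully on a Hilbert space, and let $E$ be the spectral measure
of $\phi$. Identify a triangle $\Delta$ with the closed unit disc, and let $U$ be
the open disc. Let $H$ be the hereditary subalgebra of $B$ generated by
$\phi(C_0(U))$, and put
\[
p=E(U),\qquad z=\int_U\zeta\,dE(\zeta),\qquad
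d=(p-z^*z)^{1/2}\in\phi(C_0(U)).
\]
The normal contraction $z$ multiplies $\phi(C_0(U))$ into itself. Hence $H$ is an
ideal in the algebra $M=C^*(H,z,p)$, whose unit is $p$.

\emph{Claim: there is a unitary $u\in M$ with $u-z\in H$.} If $p\in H$, take
$u=p$. Otherwise $H\ne0$, and $\widetilde H=H+\C p$ is the unitization of $H$. In
$M_2(M)$ consider the unitary $w$ and the projections $e$ and $wew^*$ given by
\[
w=\begin{pmatrix}z&-d\\ d&z^*\end{pmatrix},\qquad
e=\begin{pmatrix}p&0\\0&0\end{pmatrix},\qquad
wew^*=e+\begin{pmatrix}-d^2&zd\\ z^*d&d^2\end{pmatrix}.
\]
The last formula shows that $[wew^*]-[e]\in K_0(H)$ comes from $K_0(C_0(U))$. The
image of $K_0(C_0(U))$ in $K^0(X)$ consists of classes of rank zero, that is, of
multiples of $\beta_k$. So $[wew^*]-[e]$ vanishes in $K_0(B)$.

Since $B$ is simple, $H$ is full. By \cite{Br} and \cite{Ri}, the map
$K_0(H)\to K_0(B)$ is an isomorphism and $H$ has stable rank one. Cancellation of
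projections now gives a unitary $v\in M_2(\widetilde H)$ with $vwew^*v^*=e$. The
scalar part $v_0$ of $v$ commutes with $e$. Replacing $v$ by $v_0^*v$, we may
assume that $v\equiv1$ modulo $M_2(H)$. The unitary $vw$ commutes with $e$, so it
is diagonal. Its upper left entry $u$ proves the claim.

Do this for every triangle. The projections $E(\Gamma)$ and $p_\Delta$ are
mutually orthogonal, and
\[
\phi(f)=E(\Gamma)\phi(f)+\sum_\Delta f|_\Delta(z_\Delta).
\qquad\text{Define}\qquad
\phi'(f)=E(\Gamma)\phi(f)+\sum_\Delta f|_\Delta(u_\Delta),
\]
with the functional calculus taken in $M_\Delta$. Then $\phi'$ is a homomorphism.
It depends only on $f|_\Gamma$, because the spectrum of $u_\Delta$ lies in
$\partial\Delta$. It takes values in $B$, because
$f|_\Delta(u_\Delta)-f|_\Delta(z_\Delta)\in H_\Delta$. Finally, both terms of
this difference are within $\osc(f)$ of $f|_\Delta(0)p_\Delta$, which gives the
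estimate.
\end{proof}

\begin{lemma}\label{small}
Let $e\in B$ be a nonzero projection, and let $y\in K_0(B)$ satisfy $ky=0$. There
is a liftable homomorphism $\psi\colon C(T_{II,k})\to eBe$ with $b(\psi)=y$.
\end{lemma}

\begin{proof}
For some $n$ there are a projection $e'\in B_n$ whose image is equivalent to $e$,
and a preimage $y'\in K_0(B_n)$ of $y$ with $ky'=0$. Since $B$ is simple, for
large $m$ the projection $\lambda_{n,m}(1)$ is at distance less than $1$ from the
ideal generated by $\lambda_{n,m}(e')$, and so belongs to that ideal. Passing to
$B_m$, we may therefore assume that $e'$ is nonzero in every block in which $y'$
is nonzero.

Such a block has torsion in $K_0$. So it lies over some $T_{II,l}$, and the
component of $y'$ in it is $a\beta_l$, where $a\ge1$ and $l$ divides $ka$. By
this divisibility, the map $\zeta\mapsto\zeta^a$ of the disc descends to a map
$g\colon T_{II,l}\to T_{II,k}$. It has degree $a$ on the $2$-cell, so
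$g^*\beta_k=a\beta_l$. Choose a rank one projection $q\le e'$ in the block. The
homomorphism $f\mapsto(f\circ g)q$ sends $\beta_k$ to
$a\beta_l\cdot[q]=a\beta_l$, since tensoring with a line bundle does not change
the first Chern class of a class of rank zero.

The sum of these maps over the blocks in question is a homomorphism into
$e'B_ne'$ that sends $\beta_k$ to $y'$. Compose it with $\lambda_{n,\infty}$ and
move it into $eBe$ by a partial isometry. The result is liftable by
Lemma~\ref{perm}(1).
\end{proof}

The next lemma says that the identity map of $C(X)$ is a direct summand of a
homomorphism close to a sum of point evaluations.

\begin{lemma}\label{summand}
Let $X$ be a finite simplicial complex with vertex set $V$ and barycentric
coordinates $x_v$. Let $\eta(x)\in\C^V$ be the unit column vector with entries
$\eta_v(x)=\sqrt{x_v}$. There is a unital homomorphism
$\mu\colon C(X)\to M_V(C(X))$ such that, for all $f\in C(X)$,
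\[
\mu(f)\eta=\eta f\qquad\text{and}\qquad
\|\mu(f)-\diag(f(v))_{v\in V}\|\le2\osc(f).
\]
\end{lemma}

\begin{proof}
Let $(\delta_v)$ be the standard basis of $\C^V$. For a simplex $\sigma$, let
$\C^\sigma$ be the span of the $\delta_v$ with $v\in\sigma$. We construct a
point-norm continuous family of unital representations $\mu_x$ of $C(X)$ on
$\C^V$ such that, whenever $x\in\sigma$,
\begin{enumerate}
\item[(i)] $\mu_x(f)\eta(x)=f(x)\eta(x)$;
\item[(ii)] $\mu_x(f)\delta_v=f(v)\delta_v$ for every vertex $v\notin\sigma$;
\item[(iii)] the restriction of $\mu_x(f)$ to $\C^\sigma$ depends only on
$f|_\sigma$.
\end{enumerate}
If these conditions hold for $x$ and $\sigma$, they hold for $x$ and every
simplex containing $\sigma$.

At each vertex $x$, put $\mu_x(f)=\diag(f(v))_{v\in V}$. Suppose that the family
is defined on the $(m-1)$-skeleton, and let $\sigma$ be an $m$-simplex. For
$x\in\sigma$, conditions (i) and (ii) prescribe $\mu_x$ except on the
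$m$-dimensional space $\C^\sigma\ominus\C\eta(x)$. These spaces form a vector
bundle over $\sigma$, and we fix a unitary trivialization of it. By (iii), the
remaining part of $\mu_x$, for $x\in\partial\sigma$, is then a continuous map
from $\partial\sigma$ to the space $\mathcal R$ of unital homomorphisms
$C(\sigma)\to M_m$. If $(r_t)$ contracts $\sigma$ to a point, then
$\pi\mapsto\pi(\,\cdot\circ r_t)$ contracts $\mathcal R$ to a point. So the map
extends over $\sigma$, which completes the induction.

Put $\mu(f)(x)=\mu_x(f)$, and let $x\in\sigma$. By (ii), the operators $\mu_x(f)$
and $\diag(f(v))$ agree on the orthogonal complement of $\C^\sigma$. By (iii), on
$\C^\sigma$ both are within $\osc(f)$ of the scalar $f(x)$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{lift}
Every homomorphism $\phi$ from an algebra in $\HD$ to $B$ is liftable.
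\end{proposition}

\begin{proof}
By Lemma~\ref{perm}(2), (3) and Proposition~\ref{semi}, we may assume that the
domain is $C(X)$ with $X=T_{II,k}$. By Lemma~\ref{graph} we may assume that
$b(\phi)\neq0$. Then $\phi$ is injective, by \ref{bott}.

Let $F\subset C(X)$ be finite and let $\varepsilon>0$. It suffices to find a
liftable homomorphism within $3\varepsilon$ of $\phi$ on $F$. Enlarging $F$ and
decreasing $\varepsilon$, we may assume that $b$ takes the value $b(\phi)$ at
every homomorphism within $3\varepsilon$ of $\phi$ on $F$. Triangulate $X$ so
that $\osc(f)<\varepsilon$ for $f\in F$, and take $V$, $\eta$ and $\mu$ from
Lemma~\ref{summand}.

\emph{Step 1: splitting off point evaluations.} Define $h\colon X\to X$ in
barycentric coordinates by
\[
h(x)_v=\frac{(x_v-\frac14)_+}{\sum_{w\in V}(x_w-\frac14)_+}.
\]
The denominator is positive, since some coordinate is at least $\frac13$. The map
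$h$ sends each simplex into itself, so $\phi_1(f)=\phi(f\circ h)$ is within
$\varepsilon$ of $\phi(f)$ for $f\in F$. Moreover, $h$ is constantly $v$ on the
open set $U_v=\{x:x_v>\frac34\}$. Let $H_v$ be the hereditary subalgebra
generated by $\phi(C_0(U_v))$. The algebras $H_v$ are nonzero and mutually
orthogonal, and
\[
\phi_1(f)a=a\phi_1(f)=f(v)a\qquad(a\in H_v).
\]

Every nonzero projection $e\in B$ has a nonzero subprojection equivalent to a
projection in $H_v$. Indeed, by simplicity there is a nonzero $a\in H_vBe$. By
(SP) there is a nonzero projection in $\overline{a^*Ba}\subset eBe$, and the
polar decomposition of $a$ carries it into $H_v$. Applying this to the vertices
in turn, we get a nonzero projection $e$ and partial isometries $s_v\in B$ with
$s_v^*s_v=e$ and $s_vs_v^*\in H_v$ for all $v$.

\emph{Step 2: inserting a liftable summand.} Lemma~\ref{small} gives a liftable
$\psi\colon C(X)\to eBe$ with $b(\psi)=b(\phi)$. Replacing $s_v$ by $s_v\psi(1)$,
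we may assume that $e=\psi(1)$. Define a homomorphism
\[
\Psi\colon M_V(C(X))\to B,\qquad
\Psi\big((a_{vw})\big)=\sum_{v,w}s_v\psi(a_{vw})s_w^*.
\]
The projection $r=\Psi(1)=\sum_vs_vs_v^*$ commutes with the range of $\phi_1$,
and $r\phi_1(f)=\Psi(\diag(f(v)))$. Hence
\[
\phi_2(f)=(1-r)\phi_1(f)+\Psi(\mu(f))
\]
defines a homomorphism within $2\varepsilon$ of $\phi_1$ on $F$. It is within
$3\varepsilon$ of $\phi$ on $F$, so $b(\phi_2)=b(\phi)$.

Put $t=\sum_vs_v\psi(\eta_v)$. Then $t^*t=\psi(1)$ and $rt=t$, and the identity
$\mu(f)\eta=\eta f$ gives $\phi_2(f)t=t\psi(f)$ for all $f$. Thus $tt^*$ commutes
with the range of $\phi_2$, and $\phi_2$ is the orthogonal sum
\[
\phi_2=t\psi(\cdot)t^*+\theta,\qquad\theta(f)=(1-tt^*)\phi_2(f).
\]
The first summand is liftable by Lemma~\ref{perm}(1). The second satisfies
$b(\theta)=b(\phi_2)-b(\psi)=0$, so it is liftable by Lemma~\ref{graph}. By
Lemma~\ref{perm}(2), $\phi_2$ is liftable.
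\end{proof}

\section{Main theorems}

\begin{theorem}[{\cite[Theorem 4.1]{CJL}}]\label{main}
Every ATAI algebra is an $\AHD$ algebra with the ideal property.
\end{theorem}

\begin{proof}
Let $A=\lim A_n$ be an ATAI algebra. A quotient of $A_n$ is the sum of some of
its simple summands. Replacing each $A_n$ by its image in $A$, we may therefore
assume that $A_1\subset A_2\subset\cdots$ has dense union in $A$. A closed ideal
$J$ of $A$ is the closure of the union of the ideals $J\cap A_n$, and each of
these has a unit. So $A$ has the ideal property.

By Proposition~\ref{TAI}, each simple summand of $A_n$ is the limit of a system
in $\HD$. The direct sum of these systems is a system for $A_n$. By
Proposition~\ref{lift}, applied in each summand, every homomorphism from an
algebra in $\HD$ to $A_n$ is liftable for this system.

The rest is Elliott's intertwining argument. Choose a dense sequence $(a_j)$ in
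$A$ with $a_j\in A_j$. We construct algebras $D_n\in\HD$, homomorphisms
$\iota_n\colon D_n\to A_n$ and $\psi_{n,n+1}\colon D_n\to D_{n+1}$, and finite
sets $F_n\subset D_n$, with the following properties.
\begin{enumerate}
\item $\|\iota_{n+1}\psi_{n,n+1}(c)-\iota_n(c)\|<2^{-n}$ for $c\in F_n$.
\item $\|\psi_{n,n+1}(c)\|<\|\iota_n(c)\|+2^{-n}$ for $c\in F_n$.
\item $\{a_1,\dots,a_n\}\subset_{2^{-n}}\iota_n(F_n)$.
\item $F_n$ contains $\psi_{n-1,n}(F_{n-1})$ when $n>1$. For each $j\le n$, it
also contains the images of the first $n$ terms of a fixed dense sequence in
$D_j$.
\end{enumerate}
Each $D_n$ will be a stage of the system for $A_n$, with $\iota_n$ the canonical
map. For $D_1$, take a stage late enough to allow (3). Given $D_n$ and $F_n$,
liftability of $\iota_n\colon D_n\to A_{n+1}$ gives a stage $D_{n+1}$ and a map
$\psi_{n,n+1}$ satisfying (1). Passing to a later stage preserves (1). At a late
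enough stage (2) holds as well, since the norm in an inductive limit is the limit
of the norms at the stages. At such a stage we can also choose $F_{n+1}$ to
satisfy (3) and (4).

Let $D=\lim(D_n,\psi_{n,m})$. By (1) and (4), the sequence
$(\iota_m\psi_{n,m}(c))_m$ converges for a dense set of $c\in D_n$, and hence for
all $c\in D_n$. The limits define a homomorphism $\Theta\colon D\to A$. For
$c\in F_n$ we have $\|\Theta\psi_{n,\infty}(c)-\iota_n(c)\|\le2^{1-n}$, so
$\Theta$ is surjective by (3). For $c\in F_n$ and $m\ge n$, (2) and (4) give
\[
\|\psi_{n,\infty}(c)\|\le\|\psi_{n,m+1}(c)\|<\|\iota_m\psi_{n,m}(c)\|+2^{-m}.
\]
Letting $m\to\infty$, we see that $\Theta$ preserves the norm on the dense set
$\bigcup_n\psi_{n,\infty}(F_n)$. So $\Theta$ is an isomorphism, and $A$ is an
$\AHD$ algebra.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{CJL}}]\label{class}
Let $A$ and $B$ be ATAI algebras. Every isomorphism
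$(\alpha,\xi,\gamma)\colon\Inv(A)\to\Inv(B)$ is induced, in the sense of
\ref{inv}, by an isomorphism $A\to B$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, both algebras satisfy the hypotheses of
Proposition~\ref{GJL}.
\end{proof}

\begin{thebibliography}{GJL2}

\bibitem[Bl]{Bl} B. Blackadar, \emph{Shape theory for $C^*$-algebras}, Math.
Scand. 56 (1985), 249--275.

\bibitem[Br]{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras
of $C^*$-algebras}, Pacific J. Math. 71 (1977), 335--348.

\bibitem[CJL]{CJL} B. Cui, C. Jiang and L. Li, \emph{On the inductive limit of
direct sums of simple TAI algebras}, arXiv:1905.12451.

\bibitem[D]{D} M. Dadarlat, \emph{Reduction to dimension three of local spectra
of real rank zero $C^*$-algebras}, J. Reine Angew. Math. 460 (1995), 189--212.

\bibitem[DG]{DG} M. Dadarlat and G. Gong, \emph{A classification result for
approximately homogeneous $C^*$-algebras of real rank zero}, Geom. Funct. Anal. 7
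(1997), 646--711.

\bibitem[EGL]{EGL} G. A. Elliott, G. Gong and L. Li, \emph{On the classification
of simple inductive limit $C^*$-algebras, II: The isomorphism theorem}, Invent.
Math. 168 (2007), 249--320.

\bibitem[ELP]{ELP} S. Eilers, T. A. Loring and G. K. Pedersen, \emph{Stability of
anticommutation relations: an application of noncommutative CW complexes}, J.
Reine Angew. Math. 499 (1998), 101--143.

\bibitem[Fa]{Fa} X. Fang, \emph{The classification of certain non-simple
$C^*$-algebras of tracial rank zero}, J. Funct. Anal. 256 (2009), 3861--3891.

\bibitem[FR]{FR} P. Friis and M. R{\o}rdam, \emph{Almost commuting self-adjoint
matrices: a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. 479
(1996), 121--131.

\bibitem[G]{G} G. Gong, \emph{On the classification of simple inductive limit
$C^*$-algebras, I: The reduction theorem}, Doc. Math. 7 (2002), 255--461.

\bibitem[GJL1]{GJL1} G. Gong, C. Jiang and L. Li, \emph{A classification of
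inductive limit $C^*$-algebras with ideal property}, Trans. London Math. Soc. 9
(2022), 158--236; arXiv:1607.07581.

\bibitem[GJL2]{GJL2} G. Gong, C. Jiang and L. Li, \emph{Hausdorffified algebraic
$K_1$-groups and invariants for $C^*$-algebras with the ideal property}, Ann.
K-Theory 5 (2020), 43--78.

\bibitem[GL]{GL} G. Gong and H. Lin, \emph{Almost multiplicative morphisms and
almost commuting matrices}, J. Operator Theory 40 (1998), 217--275.

\bibitem[Jiang]{Jiang} C. Jiang, \emph{A classification of non simple
$C^*$-algebras of tracial rank one: inductive limits of finite direct sums of
simple TAI $C^*$-algebras}, J. Topol. Anal. 3 (2011), 385--404.

\bibitem[Li]{Li} L. Li, \emph{Reduction to dimension two of the local spectrum
for simple AH algebras}, J. Ramanujan Math. Soc. 21 (2006), 365--390.

\bibitem[Lin]{Lin} H. Lin, \emph{Simple nuclear $C^*$-algebras of tracial
topological rank one}, J. Funct. Anal. 251 (2007), 601--679; arXiv:math/0401240.

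\bibitem[Lo]{Lo} T. A. Loring, \emph{The noncommutative topology of
one-dimensional spaces}, Pacific J. Math. 136 (1989), 145--158.

\bibitem[Ri]{Ri} M. A. Rieffel, \emph{Dimension and stable rank in the $K$-theory
of $C^*$-algebras}, Proc. London Math. Soc. (3) 46 (1983), 301--333.

\end{thebibliography}

\end{document}
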